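\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\TPS}{\mathrm{TPS}}

\title{Ex-Ante Envy-Free Allocations of Indivisible Goods\\ with Optimal Ex-Post Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask how much value a lottery over allocations of indivisible goods can guarantee in every outcome, if no agent may envy another in expectation.
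For $n$ agents with additive valuations, we give a polynomial-time algorithm for an exactly envy-free lottery in which every agent always receives $\frac{n}{2n-1}$ of her truncated proportional share, and hence of her maximin share.
For the truncated proportional share this ratio is optimal for every $n$.
It improves the ratio $\frac16$ of [Ma, Tao and Wang, 2026].
Every outcome is also envy-free up to two goods.
For subadditive valuations and every integer $k\ge1$, the same method gives a lottery that is ex-ante $\frac{k+1}{k+2}$-envy-free and ex-post $\frac1{2k}$-EFX.
\end{abstract}

\section{Introduction}

Courses, offices and heirlooms cannot be cut into equal parts, so they are often assigned by lottery.
A participant judges a lottery twice.
Before the draw, she compares her prospects with those of the others.
After the draw, she asks whether the bundle she holds is good enough.
A lottery that passes both tests is said to achieve the \emph{best of both worlds}.

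For additive valuations there are two basic results of this kind.
Freeman, Shah and Vaish~\cite{FSV} and Aziz~\cite{Aziz} construct lotteries that are envy-free (EF) in expectation, and whose outcomes are envy-free up to one good (EF1).
Babaioff, Ezra and Feige~\cite{BEF} observe that such outcomes can leave an agent far below her maximin share (MMS)~\cite{Budish}, as in the following example.

\begin{example}\label{ex:intro}
There are $n$ identical agents, $n-1$ goods of value $n$, and $n$ goods of value $1$, so the maximin share is $n$.
Give one small good to everybody, and give the large goods to $n-1$ agents chosen uniformly at random.
This lottery is ex-ante EF and ex-post EF1, yet some agent always receives only $\frac1n$ of her maximin share.
\end{example}

The second result, from~\cite{BEF}, is a lottery that always gives every agent half of her \emph{truncated proportional share} (TPS), a benchmark that is at least the MMS.
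The same paper shows that no allocation can guarantee more than $\frac{n}{2n-1}$ of the TPS.
However, this lottery is only required to be proportional in expectation, which permits envy.
Recently, Ma, Tao and Wang~\cite{MTW} gave a truthful-in-expectation mechanism that is ex-ante EF and guarantees $\frac16$ of the TPS.
To our knowledge, this is the best published ratio under ex-ante envy-freeness, for either share.
This leaves the following question.

\emph{What fraction of her share can every agent be guaranteed ex-post by an ex-ante envy-free lottery, and can such a lottery be found efficiently?}

\paragraph{Our Contributions.}
First, we settle the question for the truncated proportional share.
For additive valuations, we compute in polynomial time a lottery over complete allocations that is exactly ex-ante EF and ex-post $\frac{n}{2n-1}$-TPS (Theorem~\ref{thm:main}).
This matches the upper bound for every $n$, so ex-ante envy-freeness costs nothing in the worst-case ratio.
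Every outcome is also envy-free up to two goods (EF2).

Then we show that, without the bound on the running time, the outcomes can in addition be $\frac{10}{17}$-MMS and proportional up to one good (Theorem~\ref{thm:mms}).
We do not claim that these ratios are optimal for the MMS, and we do not consider truthfulness.

Finally, we turn to subadditive valuations and envy-freeness up to any good (EFX).
Feldman, Mauras, Narayan and Ponitka~\cite{FMNP} obtain ex-ante $\frac12$-EF together with ex-post $\frac12$-EFX and EF1.
For every integer $k\ge1$, we obtain ex-ante $\frac{k+1}{k+2}$-EF together with ex-post $\frac1{2k}$-EFX, again with all goods allocated (Theorem~\ref{thm:sub}).
Thus the ex-ante factor for $\frac12$-EFX rises to $\frac23$, and every ex-ante factor below $1$ is compatible with a constant approximation of EFX.
This result falls short of exact envy-freeness, and it does not retain EF1.

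\paragraph{Our Approaches.}
We build on the algorithm of Chan, Chen, Li and Wu~\cite{CCLW} for maximin-aware allocations.
It begins with a maximum weight matching, after which nobody envies a single unallocated good, and it then adds goods only to unenvied bundles.
Hence every bundle is a single good or the union of two unenvied sets.
Their analysis neutralizes the single goods by truncating values, and loses a factor of two on the other bundles.

We run this scheme in a market.
Each agent has a utility level, her bid for a set is its value minus her level, and a bundle may be held only by a top bidder.
A set on which nobody makes a positive bid takes the role of an unenvied set, and one step of the Hungarian method~\cite{Kuhn} takes the role of envy-cycle elimination.
We start the levels at the shares that we wish to guarantee.
The truncation argument then shows that every agent is served, however the valuations are scaled against one another.
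By duality, such priced allocations for all scalings can be mixed into an envy-free lottery.

\paragraph{Other Related Works.}
Allocations that become envy-free with payments were studied by Halpern and Shah~\cite{HS}.
The passage from such allocations under all scalings to ex-ante EF lotteries is due to Panchapakesan and Vaish~\cite{PV}.
We prove the version that we need, but claim no novelty for it.
We distribute leftover goods by the iterated matchings of Brustle et al.~\cite{BDNSV}.

Envy-cycle elimination is due to Lipton et al.~\cite{LMMS}, and the existence of $\frac12$-EFX allocations to Plaut and Roughgarden~\cite{PR}.
Filling a bag until somebody claims it is a standard tool for the MMS~\cite{GHSSY}.
Minimal envied subsets and simultaneous exchanges among several unenvied bundles come from Chaudhury et al.~\cite{CKMS}.
We use priced versions of both in Sections~\ref{sec:mms} and~\ref{sec:sub}.
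Kavitha et al.~\cite{KPVVY} randomize the former to obtain approximate ex-ante guarantees for partial EFX allocations.

Exact MMS allocations need not exist~\cite{KPW}, while $\frac79$-MMS allocations do~\cite{HZ}.
Feige~\cite{Feige} studies lotteries for subadditive valuations in which both guarantees are share-based.

\paragraph{Organization.}
Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:dual} reduces lotteries to prices.
Section~\ref{sec:alg} presents the market algorithm.
We apply it to additive valuations in Section~\ref{sec:add} and to subadditive valuations in Section~\ref{sec:sub}.

\section{Preliminaries and Definitions}\label{sec:def}

Let $N$ be a set of $n\ge2$ agents and $M$ a set of $m$ goods.
Agent $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$.
We write $v_i(e)$ for $v_i(\{e\})$.
A valuation $v$ is
\begin{enumerate}
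\item \emph{additive} if $v(S)=\sum_{e\in S}v(e)$ for all $S\subseteq M$;
\item \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T\subseteq M$.
\end{enumerate}
We assume $m\ge n$, since dummy goods that add no value to any set can be inserted at the start and deleted at the end.
In statements about running time, values are integers of size at most $V=\max_i v_i(M)$, accessed by value queries, and polynomial means polynomial in $n$, $m$ and $\log(V+2)$.

An \emph{allocation} $A=(A_i)_{i\in N}$ is a partition of all of $M$.
A \emph{lottery} is a probability distribution over allocations.
It has a property \emph{ex-post} if every allocation in its support has that property.
To compute a lottery is to list its support and its probabilities.

\begin{definition}[Ex-ante EF]
A lottery is ex-ante $\alpha$-EF if $\E[v_i(A_i)]\ge\alpha\cdot\E[v_i(A_j)]$ for all $i,j\in N$.
We omit $\alpha$ when it equals $1$.
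\end{definition}

\begin{definition}[EF1, EF2]
An allocation is EF$\ell$ if for all $i,j\in N$ there is $S\subseteq A_j$ with $|S|\le\ell$ and $v_i(A_i)\ge v_i(A_j\setminus S)$.
\end{definition}

\begin{definition}[EFX]
An allocation is $\beta$-EFX if $v_i(A_i)\ge\beta\cdot v_i(A_j\setminus\{e\})$ for all $i,j\in N$ and $e\in A_j$.
\end{definition}

\begin{definition}[PROP1]
An allocation is PROP1 if every agent $i$ can reach value $v_i(M)/n$ by adding at most one good to $A_i$.
\end{definition}

\begin{definition}[MMS, TPS]
For an additive valuation $v_i$, let
\[
\MMS_i=\max_{A}\min_{j\in N}v_i(A_j),\qquad
\TPS_i=\max\Big\{t\ge0:\ \sum_{e\in M}\min\{v_i(e),t\}\ge nt\Big\}.
\]
An allocation is $\rho$-MMS if $v_i(A_i)\ge\rho\cdot\MMS_i$ for all $i$, and $\rho$-TPS is defined in the same way.
\end{definition}

If values are truncated at $\MMS_i$, each part of a maximin partition is still worth at least $\MMS_i$.
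Hence $\TPS_i\ge\MMS_i$.
If $s_\ell$ is the value of $M$ to agent $i$ without her $\ell$ best goods, then $\TPS_i=\min_{0\le\ell<n}s_\ell/(n-\ell)$, which is computable in polynomial time.

A \emph{scaling} of $v=(v_i)_{i\in N}$ is a profile $w=(c_iv_i)_{i\in N}$ with all $c_i>0$.
None of the fairness properties above is affected by scaling.

\section{From Prices to Lotteries}\label{sec:dual}

In this section we show that it suffices to remove envy with payments, provided that we can do so for every scaling.
The payments appear only in the analysis.

\begin{definition}[Priced]
A lottery is $\alpha$-priced for a profile $w$ if there is $p\in\mathbb{R}^n$ such that
\[
\E[w_i(A_i)]-\alpha\cdot\E[w_i(A_j)]\ \ge\ p_i-p_j\qquad\text{for all }i\ne j.
\]
\end{definition}

A single allocation is $1$-priced exactly when it is envy-freeable in the sense of~\cite{HS}.
For that case, the existence statement below is from~\cite{PV}.

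\begin{lemma}\label{lem:dual}
Let $\cF$ be a set of allocations and let $\alpha=a/b$ for integers $1\le a\le b$.
Suppose that for every scaling $w$ of $v$, some lottery over $\cF$ is $\alpha$-priced for $w$.
Then some lottery over $\cF$ is ex-ante $\alpha$-EF.
If the priced lotteries can be computed in time polynomial in the instance and the encoding length of the scaling, then the ex-ante $\alpha$-EF lottery can be computed in polynomial time.
\end{lemma}

\begin{proof}
For nonnegative weights $\lambda=(\lambda_{ij})_{i\ne j}$, let
\[
\Phi_\lambda(A)=\sum_{i\ne j}\lambda_{ij}\big(v_i(A_i)-\alpha\, v_i(A_j)\big).
\]
We first claim that if all weights are positive, then $\Phi_\lambda(A)\ge0$ for some $A\in\cF$.
The Markov chain on $N$ with transition rates $\lambda_{ij}$ is irreducible, so it has a positive stationary distribution $y$.
The numbers $\mu_{ij}=y_i\lambda_{ij}$ then satisfy $\sum_{j\ne i}\mu_{ij}=\sum_{j\ne i}\mu_{ji}$ for every $i$.
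Take a lottery that is $\alpha$-priced for $w_i=v_i/y_i$. Then
\[
\E[\Phi_\lambda(A)]=\sum_{i\ne j}\mu_{ij}\big(\E[w_i(A_i)]-\alpha\,\E[w_i(A_j)]\big)\ \ge\ \sum_{i\ne j}\mu_{ij}(p_i-p_j)=0,
\]
so some allocation in its support proves the claim.

For $\cG\subseteq\cF$, let
\[
Q(\cG)=\{\lambda\ge0:\ \Phi_\lambda(A)\le-1\text{ for all }A\in\cG\}.
\]
By Farkas' lemma, an ex-ante $\alpha$-EF lottery over $\cG$ exists if and only if $Q(\cG)$ is empty.
If $Q(\cF)$ had a point, adding a small constant to all its coordinates would give positive weights that contradict the claim.
This proves existence.

For the running time, we give a separation oracle for $Q(\cF)$.
A query with a negative coordinate is separated trivially.
Given a rational query $\lambda\ge0$, multiply it by a positive integer to make it integral.
Let $L=bn^2V+1$ and apply the claim to the positive weights $L\lambda_{ij}+1$.
This takes polynomial time, since $y$ solves a linear system.
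We obtain $A\in\cF$ with $L\,\Phi_\lambda(A)+n^2V\ge0$, and so $b\,\Phi_\lambda(A)>-1$.
As $b\,\Phi_\lambda(A)$ is an integer, $\Phi_\lambda(A)\ge0$.
Thus the query violates the constraint of $A$.

All constraints have polynomial encoding length.
The ellipsoid method decides emptiness of such a polyhedron in oracle-polynomial time~\cite{GLS}.
Let $\cG$ consist of the polynomially many allocations returned during its run.
The same run is valid for $Q(\cG)$, so $Q(\cG)$ is empty.
We find the lottery by solving a linear program with one variable for each allocation in $\cG$.
\end{proof}

\section{Matching and Filling with Prices}\label{sec:alg}

Throughout this section we fix monotone valuations $w_i$ and \emph{floors} $r_i\ge0$.
Given a \emph{level} $u_i$ for every agent, the \emph{bid} of agent $i$ for a set $S$ is $w_i(S)-u_i$.
The \emph{price} of $S$ is
\[
p(S)=\max_{i\in N}\big(w_i(S)-u_i\big),
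\]
and an agent who attains this maximum is a \emph{top bidder} for $S$.

\begin{definition}[State]
A state consists of a set $H\subseteq N$ of served agents, disjoint nonempty bundles $(B_i)_{i\in H}$ held by them, and levels $(u_i)_{i\in N}$, such that
\begin{enumerate}
\item $u_i\ge r_i$ for $i\in H$, and $u_i=r_i$ for $i\notin H$;
\item $w_i(B_i)-u_i=p(B_i)\ge0$ for $i\in H$.
\end{enumerate}
Its leftover is the set of goods that nobody holds.
\end{definition}

\begin{definition}[Cheap]
A set $S$ is cheap if $w_i(S)\le u_i$ for all $i\in H$, and $w_i(S)<r_i$ for all $i\notin H$.
\end{definition}

Subsets of cheap sets are cheap.
A cheap set also remains cheap when levels rise or when more agents are served.

\paragraph{Procedure $\cO$.}
The procedure $\cO(S)$ offers the agents a nonempty subset $S$ of the leftover.
If $S$ is cheap, it returns $S$ and changes nothing.
Otherwise $p(S)\ge0$.
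In this case it grows a set $Z\subseteq H$, initially empty, together with the family $\cT=\{S\}\cup\{B_i:i\in Z\}$.
Each $i\in Z$ has a \emph{parent}, which is a bundle that entered $\cT$ before $B_i$ and for which $i$ is a top bidder.

To \emph{vacate} a bundle in $\cT$, we move its holder to her parent, move the holder of that parent to her own parent, and so on, until somebody takes $S$.
Vacating $S$ requires no move.
The procedure repeatedly applies the first of the following rules that is applicable.
\begin{enumerate}
\item If an agent $i\notin H$ is a top bidder for some $B\in\cT$, vacate $B$, give it to $i$, add $i$ to $H$, and stop.
\item If an agent $i\in H\setminus Z$ is a top bidder for some $B\in\cT$, add $i$ to $Z$ with parent $B$.
\item If some $B\in\cT$ has price $0$, vacate $B$, return it, and stop.
\item Raise the level of every agent in $Z$ by $\delta$, the smallest of the numbers $p(B)$ and $p(B)-(w_i(B)-u_i)$ over $B\in\cT$ and $i\notin Z$.
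\end{enumerate}

\begin{lemma}\label{lem:offer}
Procedure $\cO(S)$ reaches a state after $O(n)$ steps, and no level decreases.
Either one agent joins $H$ and nothing is returned, or $H$ is unchanged and exactly one bundle is returned, which is cheap.
Apart from the returned bundle, $S$ and all previously held bundles are held.
\end{lemma}

\begin{proof}
When rule 4 is reached, every bundle in $\cT$ has a positive price and all its top bidders lie in $Z$.
So $\delta>0$.
The price of each bundle in $\cT$ drops by exactly $\delta$ and stays nonnegative, and its top bidders remain top bidders.
For a held bundle outside $\cT$, the bid of its holder is unchanged and no bid increases.
Hence rule 4 preserves the conditions on a state and on the parents.

Vacating moves each agent involved to a bundle of nonnegative price for which she is a top bidder, so rules 1 and 3 end in a state.
A bundle returned by rule 3 has price $0$.
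Since rule 1 did not apply, all unserved agents bid strictly less than $0$ for it, so it is cheap.
Finally, rule 2 is used at most $n$ times, and the choice of $\delta$ makes one of rules 1--3 applicable after each use of rule 4.
\end{proof}

\paragraph{Outline of Algorithm.}
Algorithm~\ref{alg:market} has two phases.
The first offers the goods one at a time.
It amounts to computing a maximum weight matching for the weights $w_i(e)-r_i$, and it makes every unmatched good cheap.
The second phase keeps a cheap bag, adds one unmatched good to it, and offers the result.
Whatever comes back is the next bag.
No bundle is ever taken apart, which keeps the running time polynomial.

\begin{algorithm}[htbp]
\caption{Matching and Filling with Prices}
\label{alg:market}
\begin{algorithmic}[1]
\STATE Set $H=\emptyset$, $R=\emptyset$, and $u_i=r_i$ for all $i\in N$.
\FOR{each $e\in M$}
\STATE Run $\cO(\{e\})$. If a good is returned, add it to $R$.
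\ENDFOR
\STATE Set $P=\emptyset$.
\FOR{each $e\in R$}
\STATE Run $\cO(P\cup\{e\})$. Let $P$ be the returned bundle, or $\emptyset$ if there is none.
\ENDFOR
\STATE Output the state, whose leftover is $P$.
\end{algorithmic}
\end{algorithm}

\begin{definition}[Settled]
A state is settled if its leftover is cheap, and every held bundle is either a single good or has the form $C\cup\{e\}$ with both $C$ and $\{e\}$ cheap.
\end{definition}

\begin{lemma}\label{lem:settled}
Algorithm~\ref{alg:market} outputs a settled state.
For rational values and floors, it runs in polynomial time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:offer}, a set that is cheap at some point stays cheap.
In the first phase all bundles are single goods, and every good put in $R$ is cheap.
After this phase the empty set is cheap as well.
This is clear if $R\ne\emptyset$.
Otherwise each of the $m\ge n$ offers served a new agent, so $H=N$, and all levels are nonnegative.

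It follows that $P$ is cheap throughout the second phase, and every bundle offered there has the required form.
There are at most $2m$ offers.
All levels lie between $0$ and $\max_i\max\{r_i,w_i(M)\}$, and they are integer combinations of floors and queried values.
So they have polynomial encoding length.
\end{proof}

\section{Ex-Post Shares for Additive Valuations}\label{sec:add}

We first show how to extend a settled state to an allocation.
The rounds of matchings in the proof are those of~\cite{BDNSV}.

\begin{lemma}\label{lem:complete}
Let $w$ be additive.
From a settled state with $H=N$, we can compute in polynomial time an EF2 allocation $A$ that is $1$-priced for $w$ and has $w_i(A_i)\ge r_i$ for all $i$.
\end{lemma}

\begin{proof}
Pad the leftover with dummy goods until its size is a multiple of $n$, and distribute it in rounds.
In round $t$, choose distinct remaining goods $(e_i^t)_{i\in N}$ that maximize $\sum_i w_i(e_i^t)$.
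Let $E_i$ be the set of goods that agent $i$ receives in these rounds, and let $A_i=B_i\cup E_i$.
Then $w_i(A_i)\ge w_i(B_i)\ge u_i\ge r_i$.

By the definition of a state,
\[
w_i(B_i)-p(B_i)=u_i\ge w_i(B_j)-p(B_j)\qquad\text{for all }i,j.
\]
Each round assigns its $n$ goods with maximum weight.
By duality for the assignment problem, there are numbers $q_j^t$ with $w_i(e_i^t)-q_i^t\ge w_i(e_j^t)-q_j^t$ for all $i,j$.
Adding these inequalities shows that $A$ is $1$-priced, with $p_j=p(B_j)+\sum_t q_j^t$.

It remains to check EF2.
Fix $i$ and $j$.
Since the state is settled, some $e\in B_j$ satisfies $w_i(B_j\setminus\{e\})\le u_i\le w_i(B_i)$.
Moreover $w_i(e_i^t)\ge w_i(e_j^{t+1})$, as otherwise round $t$ could be improved.
So $w_i(E_i)\ge w_i(E_j\setminus\{e_j^1\})$ whenever there is at least one round.
Thus removing $e$, and $e_j^1$ if it exists, eliminates the envy of $i$ toward $j$.
\end{proof}

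\subsection{The Optimal Fraction of the TPS}

Next we prove the main result of the paper.

\begin{theorem}\label{thm:main}
For $n$ agents with additive valuations, there is a lottery that is ex-ante EF, ex-post $\frac{n}{2n-1}$-TPS and ex-post EF2, and it can be computed in polynomial time.
For every $n$, the ratio $\frac{n}{2n-1}$ is best possible.
\end{theorem}

\begin{proof}
Let $\cF$ be the set of allocations that are $\frac{n}{2n-1}$-TPS and EF2.
Fix a scaling $w$ of $v$, and let $t_i$ be the truncated proportional share of agent $i$ under $w_i$.
Run Algorithm~\ref{alg:market} with floors $r_i=\frac{n}{2n-1}t_i$.
We claim that all agents are served.

Suppose that agent $i$ is not, and let $\bar w(S)=\sum_{e\in S}\min\{w_i(e),t_i\}$.
Every cheap set $S$ has $\bar w(S)\le w_i(S)<r_i$.
By Lemma~\ref{lem:settled}, each held bundle $B$ is of one of two kinds:
\begin{itemize}
\item $B$ is a single good, and then $\bar w(B)\le t_i\le2r_i$;
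\item $B$ is the union of two cheap sets, and then $\bar w(B)<2r_i$.
\end{itemize}
At most $n-1$ bundles are held, and the leftover is cheap. Hence
\[
\bar w(M)<2(n-1)r_i+r_i=nt_i,
\]
which contradicts the definition of $t_i$.

Lemma~\ref{lem:complete} now gives, in polynomial time, an allocation in $\cF$ that is $1$-priced for $w$.
Lemma~\ref{lem:dual} with $\alpha=1$ gives the lottery.

The upper bound is from~\cite{BEF}.
With $2n-1$ goods of value $1$ to everybody, $\TPS_i=\frac{2n-1}{n}$, and every allocation gives some agent at most one good.
\end{proof}

\subsection{A Larger Fraction of the MMS}\label{sec:mms}

If we may take bundles apart, we can make all their proper subsets cheap.
To exploit this, we use the following result of Qin~\cite[Theorem~3.5]{Qin}:
\emph{for nonnegative additive valuations, every EFX allocation is $\frac{10}{17}$-MMS.}

\begin{theorem}\label{thm:mms}
For additive valuations, there is an ex-ante EF lottery in which every outcome is simultaneously $\frac{n}{2n-1}$-TPS, $\frac{10}{17}$-MMS, PROP1 and EF2.
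\end{theorem}

\begin{proof}
Fix a scaling $w$, and measure all shares under $w$.
Call a set $S\subsetneq M$ \emph{short} for agent $i$ if $w_i(S)+\max_{e\notin S}w_i(e)<w_i(M)/n$.
If there is no short set, let $z_i=0$.
Otherwise let $S_i$ be a short set of largest value, let $y_i=\max_{e\notin S_i}w_i(e)$, and let $z_i=w_i(M)/n-y_i>w_i(S_i)$.
In both cases, a bundle worth at least $z_i$ is not short, so it satisfies PROP1 for agent $i$.
We use the floors
\[
r_i=\max\Big\{\tfrac{n}{2n-1}\TPS_i,\ \tfrac{10}{17}\MMS_i,\ z_i\Big\}.
\]
By Lemmas~\ref{lem:dual} and~\ref{lem:complete}, it suffices to find a settled state with $H=N$.

Call a state \emph{trim} if the empty set and all proper subsets of held bundles are cheap.
The first phase of Algorithm~\ref{alg:market} ends in a trim state.
Choose a trim state that maximizes $|H|$, then $\sum_i u_i$, and then the number of held bundles that are not cheap.
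The maximum is attained: for each of the finitely many choices of $H$ and the bundles, the levels of the served agents range over a compact set.

The leftover $P$ of this state is cheap.
Otherwise, offer an inclusion-minimal set $S\subseteq P$ that is not cheap.
The resulting state is trim.
By maximality, neither $H$ nor any level has changed, so the same sets are cheap as before.
By Lemma~\ref{lem:offer}, $S$ has then replaced a cheap bundle, which contradicts the third criterion.
Hence the state is settled.

Suppose that some agent $i$ is not served.
Then at most $n-1$ bundles are held.
We distinguish three cases.

If $r_i=\frac{n}{2n-1}\TPS_i$, the count in the proof of Theorem~\ref{thm:main} gives a contradiction.

If $r_i=\frac{10}{17}\MMS_i$, let $t<r_i$ be the largest value that $i$ has for $P$ or for a proper subset of a held bundle.
Form an auxiliary instance with one new good, of value $t-w_i(P)$ to agent $i$, in which all other agents value everything at zero.
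Give $P$ and the new good to $i$, and leave the held bundles with their holders.
This allocation is EFX, and $i$ receives value $t$.
Adding a good does not lower her maximin share, so Qin's theorem gives $t\ge r_i$, a contradiction.

If $r_i=z_i$, then $z_i>w_i(P)\ge0$, so $S_i$ is defined.
A held bundle contained in $S_i$ is worth less than $z_i$ to agent $i$.
Any other held bundle $B$ contains a good $e\notin S_i$, and
\[
w_i(B)=w_i(B\setminus\{e\})+w_i(e)<z_i+y_i=w_i(M)/n.
\]
So $M$ is split into at most $n$ sets, each worth less than $w_i(M)/n$, which is impossible.
\end{proof}

\section{Ex-Post EFX for Subadditive Valuations}\label{sec:sub}

Without additivity, the leftover can no longer be priced separately from the bundles.
We therefore keep it in one piece and attach it to a random bundle.
The probability is handed out in $k$ equal \emph{tokens}, and a token is placed only on a bundle of price zero.

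\begin{theorem}\label{thm:sub}
For subadditive valuations and every integer $k\ge1$, there is a lottery that is ex-ante $\frac{k+1}{k+2}$-EF and ex-post $\frac1{2k}$-EFX.
It can be computed in time polynomial in $k$ and the size of the instance.
\end{theorem}

\begin{proof}
Let $\alpha=\frac{k+1}{k+2}$ and fix a scaling $w$.
By Lemma~\ref{lem:dual}, it suffices to compute an $\alpha$-priced lottery over $\frac1{2k}$-EFX allocations.
Run Algorithm~\ref{alg:market} with all floors equal to $0$.
Every agent is served, since an unserved agent would have negative value for the cheap leftover $P$.
Levels will only rise from now on.
So at all times, for every agent $i$ and every held bundle $B$,
\begin{equation}\label{eq:two}
w_i(P)\le u_i,\qquad\text{and}\qquad w_i(B)\le2u_i\ \text{ if }|B|\ge2 .
\end{equation}

A \emph{lot} $(B,t)$ is a held bundle with $t\in\{0,\dots,k\}$ tokens. Its value to agent $i$ is
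\[
w_i(B,t)=\Big(1-\frac tk\Big)w_i(B)+\frac tk\,w_i(B\cup P).
\]
Bids, prices and top bidders are defined for lots as they were for sets.
We maintain that every agent $j$ holds one lot $(B_j,t_j)$, that she is a top bidder for it, and that its price $p_j$ is nonnegative.
This holds initially, with all $t_j=0$.
Call $j$ a \emph{root} if $p_j=0$, and draw an edge $i\to j$ if $i$ is a top bidder for the lot of $j$.
We alternate between two steps.

\emph{Raising levels.}
Let $Z$ be the set of agents that cannot be reached from a root.
Their lots have positive prices, and all top bidders for these lots lie in $Z$.
If $Z\ne\emptyset$, raise the levels in $Z$ equally until one of these lots has price $0$ or has a top bidder outside $Z$.
As in Lemma~\ref{lem:offer}, the invariant is preserved.
Roots and edges outside $Z$ are unaffected, so $Z$ shrinks.
After at most $n$ repetitions, we can partition the agents into directed trees, one growing out of each root.

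\emph{Placing tokens.}
Let $d\ge1$ be the number of roots and $\ell=k-\sum_jt_j$ the number of unused tokens.
If $\ell<d$, stop.
Otherwise, for each root $s$ choose a top bidder $h(s)$ for the lot $(B_s,t_s+1)$, and let $f(s)$ be the root of the tree containing $h(s)$.
The map $f$ has a cycle $C$.
For $s\in C$, consider the tree path from $f(s)$ to $h(s)$.
These paths lie in distinct trees, because $f$ permutes $C$.
On each path, every agent but the last takes the lot of her successor, and the last agent $h(s)$ takes $(B_s,t_s+1)$.
Each agent is a top bidder for her new lot, and by monotonicity adding a token does not lower a price.
So the invariant is preserved.
We have used $|C|$ tokens, where $1\le|C|\le\ell$, so this step succeeds at most $k$ times.

When the process stops, every agent $j$ keeps her current bundle $B_j$, and one agent also receives $P$.
Agent $j$ receives $P$ with probability $\frac{t_j}{k}+\frac{\ell}{kd}$ if she is a root, and with probability $\frac{t_j}{k}$ otherwise.
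Since $d\ge\ell+1$ and $\ell\le k$, we have $\frac{\ell}{kd}\le\frac1{k+1}$.

We first check the ex-post guarantee for an agent $i$.
A bundle $B$ that can receive $P$ belonged to a lot of price $0$ at some time.
So $w_i(B)\le u_i$, and hence $w_i(B\cup P)\le2u_i$.
With~\eqref{eq:two}, every final bundle of at least two goods is worth at most $2u_i$ to agent $i$.
If $t_i=k$, she receives $B_i\cup P$ with certainty, and its value is at least $u_i$.
If $t_i\le k-1$, subadditivity gives
\[
u_i\le w_i(B_i,t_i)\le w_i(B_i)+\frac{k-1}{k}\,u_i,
\]
so $w_i(B_i)\ge u_i/k$.
Thus every outcome is $\frac1{2k}$-EFX.

Finally, we check that the lottery is $\alpha$-priced. For all $i\ne j$,
\begin{align*}
\E[w_i(A_i)]&\ \ge\ w_i(B_i,t_i)\ =\ u_i+p_i,\\
\E[w_i(A_j)]&\ \le\ w_i(B_j,t_j)+\frac{w_i(P)}{k+1}\ \le\ \frac{k+2}{k+1}\,u_i+p_j .
\end{align*}
Since $p_i\ge0$, we get $\E[w_i(A_i)]-\alpha\,\E[w_i(A_j)]\ge p_i-\alpha p_j\ge\alpha p_i-\alpha p_j$, as required.
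\end{proof}

\paragraph{Remark.}
The ex-post factor in Theorem~\ref{thm:sub} tends to $0$ as $k$ grows, so the theorem gives no EFX guarantee under exact ex-ante envy-freeness.
For subadditive valuations, such a guarantee cannot exceed $\frac{\sqrt5-1}{2}$, even with two agents~\cite{FMNP}.

\section{Conclusion}

We have shown that for additive valuations, an ex-ante envy-free lottery can guarantee the same fraction of the truncated proportional share as an unconstrained allocation, and that such a lottery can be computed in polynomial time.
The same algorithm gives a trade-off between ex-ante envy-freeness and ex-post EFX for subadditive valuations.

Three questions remain.
The first is whether EF2 can be replaced by EF1 in Theorem~\ref{thm:main}.
The second is to determine the largest fraction of the maximin share that is compatible with ex-ante envy-freeness.
The third is whether exact ex-ante envy-freeness is compatible with a constant approximation of EFX when all goods must be allocated.

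\begin{thebibliography}{99}

\bibitem{Aziz}
H.~Aziz. Simultaneously achieving ex-ante and ex-post fairness. In \emph{WINE}, 2020.

\bibitem{BEF}
M.~Babaioff, T.~Ezra, and U.~Feige. On best-of-both-worlds fair-share allocations. In \emph{WINE}, 2022.

\bibitem{BDNSV}
J.~Brustle, J.~Dippel, V.~V. Narayan, M.~Suzuki, and A.~Vetta. One dollar each eliminates envy. In \emph{EC}, 2020.

\bibitem{Budish}
E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6), 2011.

\bibitem{CCLW}
H.~Chan, J.~Chen, B.~Li, and X.~Wu. Maximin-aware allocations of indivisible goods. In \emph{IJCAI}, 2019.

\bibitem{CKMS}
B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa. A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing}, 50(4), 2021.

\bibitem{Feige}
U.~Feige. On best of both worlds allocations with subadditive valuations. arXiv:2609.33588, 2026.

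\bibitem{FMNP}
M.~Feldman, S.~Mauras, V.~V. Narayan, and T.~Ponitka. Breaking the envy cycle: Best-of-both-worlds guarantees for subadditive valuations. In \emph{EC}, 2024. arXiv:2304.03706.

\bibitem{FSV}
R.~Freeman, N.~Shah, and R.~Vaish. Best of both worlds: Ex-ante and ex-post fairness in resource allocation. In \emph{EC}, 2020.

\bibitem{GHSSY}
M.~Ghodsi, M.~Hajiaghayi, M.~Seddighin, S.~Seddighin, and H.~Yami. Fair allocation of indivisible goods: Improvements and generalizations. In \emph{EC}, 2018.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}, Chapter~6. Springer, 1988.

\bibitem{HS}
D.~Halpern and N.~Shah. Fair division with subsidy. In \emph{SAGT}, 2019.

\bibitem{HZ}
X.~Huang and S.~Zhou. An FPTAS for 7/9-approximation to maximin share allocations. Preprint, 2025.

\bibitem{KPVVY}
T.~Kavitha, S.~Panchapakesan, R.~Vaish, V.~Viswanathan, and J.~Yadav. Best-of-both-worlds guarantees with fairer endings. Preprint, 2025.

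\bibitem{Kuhn}
H.~W. Kuhn. The Hungarian method for the assignment problem. \emph{Naval Research Logistics Quarterly}, 2, 1955.

\bibitem{KPW}
D.~Kurokawa, A.~D. Procaccia, and J.~Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{Journal of the ACM}, 65(2), 2018.

\bibitem{LMMS}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.

\bibitem{MTW}
M.~Ma, B.~Tao, and F.~Wang. Truthful-in-expectation mechanism with constant maximin-share guarantee. arXiv:2609.35670, 2026.

\bibitem{PV}
S.~Panchapakesan and R.~Vaish. Best-of-both-worlds fair division via subsidies. arXiv:2610.14994, 2026.

\bibitem{PR}
B.~Plaut and T.~Roughgarden. Almost envy-freeness with general valuations. In \emph{SODA}, 2018.

\bibitem{Qin}
Q.~Qin. Tight maximin share guarantees of EFX and PMMS. arXiv:2608.30267, 2026.

\end{thebibliography}

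\end{document}
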